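\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cR{\mathcal{R}}
\def\cY{\mathcal{Y}}
\def\eps{\varepsilon}
\def\spr{\operatorname{spr}}
\def\ri{\operatorname{ri}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Decay rates in any direction for two-dimensional QBD processes with reducible or singular induced processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary distribution of a discrete-time two-dimensional quasi-birth-and-death process (2d-QBD process). Its decay rate in an arbitrary direction is known when the induced Markov additive processes satisfy several irreducibility and drift conditions. We replace all of them by one condition: no class of phases moves the level only along a line of negative slope. The phase process may be reducible or periodic, and the walk may be singular or have zero drift. We prove that the decay rate exists along every rational ray, up to a period, and in every irrational direction, and we express it through finite-dimensional convex programs. The known formula is a special case. The remaining condition cannot be dropped. One class violating it can make the formula false, and with two such classes an irreducible, aperiodic and positive recurrent 2d-QBD process may have a decay rate in no integer direction.

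\smallskip
{\it Keywords}: quasi-birth-and-death process, Markov modulated reflecting random walk, reducible phase process, asymptotic decay rate, stationary distribution, convex program
\end{abstract}

\section{Introduction}

This paper concerns the speed at which the stationary probabilities of a 2d-QBD process decrease along a ray. Ozawa \cite{Ozawa22} determined it under irreducibility and drift conditions. We ask what is true without those conditions.

Let $S_0$ be a finite set of phases. A 2d-QBD process is a Markov chain $\{Y_n\}=\{(X_n,J_n)\}$ on $\Z_+^2\times S_0$ that moves from $(x,j)$ to $(x+d,j')$, $d\in\{-1,0,1\}^2$, with probability $[A^\alpha_d]_{j,j'}$, where $\alpha=\{i;x_i>0\}$. We call $x$ the level. Removing boundaries gives three induced Markov additive processes (MA-processes). The process $\{Y^{\{1,2\}}_n\}$ on $\Z^2\times S_0$ uses the blocks $A^{\{1,2\}}_d$ everywhere. The process $\{Y^{\{1\}}_n\}$ on $\Z\times\Z_+\times S_0$ uses $A^{\{1\}}_d$ when $x_2=0$ and $A^{\{1,2\}}_d$ when $x_2>0$. Its additive part is $x_1$, its background state is $(x_2,j)$, and we call $x_2$ the height. The process $\{Y^{\{2\}}_n\}$ is defined symmetrically.

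In Ref.\ \cite{Ozawa22}, these four processes and the restrictions of $\{Y^{\{1,2\}}_n\}$ to three quadrants are assumed to be irreducible and aperiodic, and certain mean drifts are assumed to be negative. Theorem 3.2 there states that the stationary distribution $\nu$ satisfies, for $c\in\N^2$,
\begin{equation}\label{eq:known}
\lim_{k\to\infty}\frac1k\log\nu(kc,j)=-\min_{i=1,2}\ \sup\{\ip{\theta}{c};\ \theta\in\Gamma,\ \theta_i\le\theta_i^*\}.
\end{equation}
Here $\Gamma$ is the set of $\theta$ for which $\sum_de^{\ip{\theta}{d}}A^{\{1,2\}}_d$ has spectral radius at most $1$, and $\theta_i^*$ is the right end point of the corresponding interval for $\{Y^{\{i\}}_n\}$. The theorem also states that the decay is purely geometric when the rate is less than $\sup_{\theta\in\Gamma}\ip{\theta}{c}$. Its hypotheses exclude some basic two-queue models. Under exhaustive polling, the server does not move while both queues are nonempty, so the interior phase process is reducible. Under preemptive priority, one coordinate cannot decrease in the interior, so the walk is singular.

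We assume only that a stationary distribution exists and that one degenerate situation is absent.

\begin{assumption}\label{as:1}
$\nu$ is a stationary distribution whose support $\cR$ is a single infinite communicating class.
\end{assumption}

The \emph{phase graph} has vertex set $S_0$. For each positive entry $[A^{\{1,2\}}_d]_{j,j'}$, it has an edge from $j$ to $j'$ with that weight and with displacement $d$. Along a walk, weights multiply and displacements add. A \emph{component} is any strongly connected subgraph with at least one edge, and a \emph{class} is a maximal component. For a component $C$, let $L_C$ and $K_C$ be the group and the convex cone generated by the displacements of its simple cycles. Let $A_C(\theta)$ be the matrix $\sum_de^{\ip{\theta}{d}}A^{\{1,2\}}_d$ with only the edges and phases of $C$ retained, and set
\[
\Gamma_C=\{\theta\in\R^2;\ \spr(A_C(\theta))\le1\}.
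\]
A class is \emph{conservative} if the linear span of $K_C$ is a line of negative slope.

\begin{assumption}\label{as:2}
No class is conservative.
\end{assumption}

This holds if $\{Y_n^{\{1,2\}}\}$ is irreducible. It also holds for any two-queue model in which a Poisson stream of customers joins a queue in every phase, whatever the service discipline.

Our main result, Theorem \ref{th:main}, is that under these two assumptions the decay rate exists in every direction, up to a period. It is the minimum of finitely many quantities of the form
\[
\sup\{\ip{\theta^l}{c};\ \theta^0\ge\theta^1\ge\dots\ge\theta^l,\ \ \theta^0_i\le\tau_u,\ \ \theta^a\in\Gamma_{C_a}\ (1\le a\le l)\},
\]
where the numbers $\tau_u$ are given by one finite-dimensional convex program. Formula \eqref{eq:known} follows under fewer hypotheses than in Ref.\ \cite{Ozawa22} (Corollary \ref{co:irr}). One would like a decay rate to exist for every positive recurrent 2d-QBD process, but Theorem \ref{th:counter} shows that this is false.

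The irreducible case has been studied in detail. The coordinate directions are treated by Ozawa \cite{Ozawa13} and by Ozawa and Kobayashi \cite{Ozawa18}, and marginal distributions by Miyazawa \cite{Miyazawa15}. Ozawa \cite{Ozawa23} found the power term in every direction under the hypotheses of Ref.\ \cite{Ozawa22}. For walks without phases, see Borovkov and Mogul'ski\u\i\ \cite{Borovkov01}, Ignatiouk-Robert \cite{Ignatiouk23} and Miyazawa \cite{Miyazawa09}. Our convex program extends the optimization problem of the last paper. Reducible modulation in one dimension is studied by Beare and Toda \cite{Beare24}, and recurrence of walks on glued quadrants by MacPhee and Menshikov \cite{MacPhee03}. We borrow from the theory of two-dimensional vector addition systems \cite{Blondin15,Leroux04} the idea of thickening the boundary and describing the remaining paths by finitely many schemes. That theory concerns reachability, whereas we need probabilities. The counterexample uses the doubling routine of a counter machine. Gamarnik \cite{Gamarnik07} used such machines to obtain undecidability results for constrained random walks.

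Section \ref{sec:pre} gives estimates for paths away from the axes and defines the convex program. Section \ref{sec:main} obtains the decay rates, first along the axes and then in any direction. Section \ref{sec:ex} contains special cases and counterexamples, and Section \ref{sec:end} a concluding remark. Three technical proofs are placed in the appendices.

\medskip
\textit{Notation.} Inequalities between vectors are coordinatewise, and $x\ge D$ for a scalar $D$ means $x_1,x_2\ge D$. The unit vectors are $e_1,e_2$, the $\ell^1$-norm is $|\cdot|$, and $\ri$ denotes relative interior. The letters $M$ and $\delta$ denote positive constants that may change from line to line. We set $\inf\emptyset=\infty$ and $\infty\cdot0=0$. With $P$ the transition matrix of $\{Y_n\}$, let $\pi(y,y')=\sup_{m\ge0}P^m(y,y')$. Then
\[
\pi(y,y'')\ge\pi(y,y')\pi(y',y''),\qquad \nu(y')\ge\nu(y)\pi(y,y').
\]

\section{Preliminaries}\label{sec:pre}

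Assumptions \ref{as:1} and \ref{as:2} are in force in this section and the next.

\subsection{Closed walks}

Consider a possibly killed MA-process with skip-free additive part in $\Z^r$, $r\in\{1,2\}$. For a background state $q$, let $w^q_m(d)$ be the probability of going from $(0,q)$ to $(d,q)$ in $m$ steps. We use the condition
\begin{equation}\label{eq:w}
w^q_m(d)\,e^{\ip{\theta}{d}}\le1\quad\mbox{for all $m\ge0$ and all $d$}.
\end{equation}
The sum $\sum_dw_m^q(d)e^{\ip{\theta}{d}}$ is supermultiplicative in $m$ and has at most $(2m+1)^r$ terms. Hence \eqref{eq:w} holds if and only if the upper limit of its $m$-th root is at most $1$. The additive part at successive visits to $q$ is a possibly killed random walk $Z$. We say that $q$ is \emph{frozen} if $Z$ is never killed and never moves.

\begin{lemma}\label{le:green}
(i) Under \eqref{eq:w}, the probability of ever reaching $(d,q)$ from $(0,q)$ is at most $e^{-\ip{\theta}{d}}$.

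(ii) If $q$ is not frozen, the expected number of visits to $(x,q)$, starting there and before the additive part leaves $\N^r$, is at most $M(1+|x|)$. It is at most $M$ if $Z$ can be killed.
\end{lemma}

\begin{proof}
(i) For $\lambda\in(0,1)$, the sum $\sum_{m,d}\lambda^mw^q_m(d)e^{\ip{\theta}{d}}$ is finite, so the corresponding sum over first returns is less than $1$. Letting $\lambda\uparrow1$ shows that $e^{\ip{\theta}{Z_n}}$ is a supermartingale.

(ii) The claim is clear if $Z$ is transient or can be killed. Otherwise the points visited by $Z$ from $0$ form a nontrivial group, which contains some $g$ with a negative coordinate. Let $G_z$ be the Green function of $Z$ killed at $z$. Time reversal gives $G_z(y,0)\le G_z(y,y)$, so
\[
G_{(n+1)g}(0,0)\le G_{ng}(0,0)+G_{(n+1)g}(ng,0)\le G_{ng}(0,0)+G_g(0,0).
\]
Thus $G_{ng}(0,0)\le Mn$. It remains to note that $x+|x|g\notin\N^r$.
\end{proof}

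A component $C$ defines an MA-process, killed when it takes an edge outside $C$. For any of its phases, \eqref{eq:w} is equivalent to $\theta\in\Gamma_C$. In particular $\Gamma_C$ is closed and convex and contains $0$. Define
\[
h_C(d)=\sup\{\ip{\theta}{d};\ \theta\in\Gamma_C\}\in[0,\infty].
\]
This function is finite exactly on $K_C$. Indeed, a cycle of weight $w$ and displacement $d$ gives $h_C(d)\le-\log w$, and $\Gamma_C$ contains the polar cone of $K_C$. We call $C$ \emph{stochastic} if $A_C(0)$ is stochastic. Such a component is a class that no edge leaves. For every other component, $0$ is interior to $\Gamma_C$, and so
\begin{equation}\label{eq:coercive}
h_C(d)\ge\delta|d|.
\end{equation}

\begin{lemma}\label{le:flat}
(i) If $K_C$ spans $\R^2$ and $0\ne\theta\in\Gamma_C$, then $\spr(A_C(\theta/2))<1$.

(ii) If $d\ne0$ and $h_C(d)=0$, then $h_C(d+\eps g)=o(\eps)$ as $\eps\downarrow0$, for every $g$ in the span of $K_C$.
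\end{lemma}

\begin{proof}
(i) Take a positive vector $v$ with $A_C(\theta)v\le v$. The Cauchy--Schwarz inequality gives $A_C(\theta/2)\sqrt v\le\sqrt v$. If the spectral radius were $1$, equality would hold. This forces $e^{\ip{\theta}{d}}v_{j'}=v_j$ on every edge from $j$ to $j'$ with displacement $d$. Then $\theta$ is orthogonal to $K_C$, a contradiction.

(ii) This is trivial if the span is a line. Otherwise, a subgradient of $h_C$ at $d$ is a point $\theta\in\Gamma_C$ with $\ip{\theta}{d}=0$. If $\theta\ne0$, then $\theta/2$ is interior to $\Gamma_C$ by (i), which gives $h_C(d)>0$. So $0$ is the only subgradient. A convex function is differentiable where it has a unique subgradient \cite[Theorem 25.1]{Rockafellar70}.
\end{proof}

The next two lemmas are proved in Appendix \ref{app:A}. In Lemma \ref{le:loop} and Proposition \ref{pr:lower}, $k$ may run through any sequence tending to infinity.

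\begin{lemma}\label{le:loop}
There are a constant $D_0$ and vectors $b_C\in L_C\cap K_C$ such that the sets $\Delta_C=L_C\cap(b_C+K_C)$ have the following properties, for every component $C$ and phase $p$ of $C$. If $x,x'\ge D_0$ and $x'-x\in\Delta_C$, the process can go from $(x,p)$ to $(x',p)$ within $\N^2$. If $(x_k,x'_k)$ are such pairs, with $x_k/k\to z$ and $x'_k/k\to z'$, then
\[
\liminf_{k\to\infty}\frac1k\log\pi((x_k,p),(x'_k,p))\ge-h_C(z'-z).
\]
\end{lemma}

\begin{lemma}\label{le:cut}
There is $l_0\ge1$ such that every walk in the phase graph can be cut into at most $l_0$ pieces. Each piece is a single edge or a closed walk in a component $C$ with displacement in $\Delta_C$. For at most one piece the component is stochastic.
\end{lemma}

\subsection{Schemes}

Fix an integer $D>\max\{D_0,|S_0|\}$ such that $\cR$ contains a state with level $x\le D$.

A \emph{scheme} $\sigma$ is a sequence of at most $l_0$ symbols. Each symbol is an edge of the phase graph or a \emph{loop} $(C,p)$, where $p$ is a phase of the component $C$. There are finitely many schemes. A scheme is \emph{proper} if at most one of its loops has a stochastic component. An \emph{instance} of $\sigma$ is a sequence of states with levels $\ge D$ in which consecutive states are related by the corresponding symbol. For an edge, this means a transition along that edge. For a loop $(C,p)$, it means that both phases are $p$ and the increment of the level is in $\Delta_C$. By convention, every single state is an instance of the empty scheme.

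Let $C_1,\dots,C_l$ be the components of the loops of $\sigma$, in order. A \emph{polygon} of $\sigma$ is a sequence $z_0,\dots,z_l\in\R_+^2$ whose sides $d_a=z_a-z_{a-1}$ lie in $K_{C_a}$. Its \emph{cost} is $\sum_ah_{C_a}(d_a)$. The polygons form a rational polyhedral cone. A \emph{lattice polygon} is one with $z_0\in\Z^2$ and $d_a\in L_{C_a}$ for all $a$. We add a lattice polygon to an instance by shifting by $z_a$ the states that come after exactly $a$ loops. The result is again an instance.

For $i\in\{1,2\}$, $\alpha\in[0,\infty]$ and $c\in\R_+^2$, define
\begin{equation}\label{eq:xi}
\xi^i_\sigma(\alpha;c)=\sup\{\ip{\theta^l}{c};\ \theta^0\ge\dots\ge\theta^l,\ \theta^0_i\le\alpha,\ \theta^a\in\Gamma_{C_a}\ (1\le a\le l)\}.
\end{equation}
As a function of $\alpha$, this is nonnegative, nondecreasing and concave, and it tends to $\xi^i_\sigma(\infty;c)$ as $\alpha\to\infty$. The following duality is proved in Appendix \ref{app:B}.

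\begin{proposition}\label{pr:dual}
If $\sigma$ is proper, $\xi^i_\sigma(\alpha;c)$ is the infimum of $\alpha s+\mathrm{cost}$ over all $s\ge0$ and all polygons from $se_i$ to $c$. If $0<\alpha<\infty$ and the infimum is finite, it is attained.
\end{proposition}

Apply Lemma \ref{le:cut} to each path from $y=(x,j)\in\cR$ to $y'=(x',j')$ whose levels are all $\ge D$. This assigns to the path a proper scheme and an instance of it. Let $G_\sigma(y,y')$ be the sum of the probabilities of the paths assigned to $\sigma$.

\begin{proposition}\label{pr:upper}
Let $\theta^0\ge\dots\ge\theta^l$ with $\theta^a\in\Gamma_{C_a}$ for $a\ge1$, and let $0<\gamma<1$. Then, with $M$ independent of $y$ and $y'$,
\[
G_\sigma(y,y')\le M(1+|x'|)\exp\big(\gamma\ip{\theta^0}{x}-\gamma\ip{\theta^l}{x'}\big).
\]
\end{proposition}

\begin{proof}
A stochastic component with $K_C=\{0\}$ cannot occur on these paths, because $D>|S_0|$ and it would confine the process to a finite subset of $\cR$. So no phase of a loop is frozen.

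An instance from $y$ to $y'$ is determined by the displacements $d_a$ of its nonstochastic loops. Let $S$ be the sum of their norms. The stochastic loop, if any, ends at a level of norm at most $|x'|+S+M$. By Lemma \ref{le:green}, the paths assigned to this instance contribute at most $M(1+|x'|+S)\exp(-\sum_ah_{C_a}(d_a))$. By \eqref{eq:coercive} and summation by parts, using that levels are nonnegative,
\[
\sum_ah_{C_a}(d_a)\ge\delta S+\gamma\sum_a\ip{\theta^a}{d_a}\ge\delta S+\gamma\ip{\theta^l}{x'}-\gamma\ip{\theta^0}{x}-M.
\]
Summing over the instances completes the proof.
\end{proof}

\subsection{Nodes and the convex program}

For a scheme $\sigma$ and $i,i'\in\{1,2\}$, let $\Pi_\sigma^{ii'}$ be the set of pairs $(n,n')$ for which there is a lattice polygon from $ne_i$ to $n'e_{i'}$. By Gordan's lemma this monoid is finitely generated, and its cone is the corresponding set for all polygons. We use the following standard fact \cite[Chapter 2]{Bruns09}.
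\begin{itemize}
\item[(F)] A finitely generated submonoid of $\Z^2$ contains a translate of the intersection of its group and its cone. Hence it contains all large elements of its group whose directions lie in a compact subset of the interior of its cone.
\end{itemize}
Choose $N\in\N$ with the following properties. This is possible because each requirement is preserved when $N$ is replaced by a multiple.
\begin{itemize}
\item[(N1)] If $\Pi^{ii'}_\sigma$ spans $\R^2$, its group contains $N\Z^2$. If its cone contains $(0,1)$, then $(0,N)\in\Pi_\sigma^{ii'}$.
\item[(N2)] If $q$ has height at most $D$ and $\{Y^{\{i\}}_n\}$ can go from $(0,q)$ to $(g,q)$ for some $g>0$, then it can do so for $g=N$.
\end{itemize}

We divide the thick boundary $\partial=\{(x,j);\min\{x_1,x_2\}\le D\}$ into finitely many \emph{nodes}. For $i\in\{1,2\}$, a background state $q$ of height at most $D$ and a residue $r$, the set
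\[
u=\{(x,j);\ x_i>D,\ x_i\equiv r\ (\mathrm{mod}\ N),\ (x_{3-i},j)=q\}
\]
is a node on the axis $i(u)=i$. We write $(n,u)$ for its state with $x_i=n$. Each state with $x\le D$ is a node by itself, with $i(u)$ chosen arbitrarily. A node is \emph{active} if it contains infinitely many states of $\cR$. Let $V$ be the set of active nodes, and $F$ the finite nonempty set of states of $\cR$ in inactive nodes.

\begin{proposition}\label{pr:lower}
Let $z_0,\dots,z_l$ be a polygon of any scheme $\sigma$. Suppose $\sigma$ has instances from $y_k$ to $y'_k$, where the levels of these states, divided by $k$, tend to $z_0$ and $z_l$. Then
\[
\liminf_{k\to\infty}\frac1k\log\pi(y_k,y'_k)\ge-\mathrm{cost}.
\]
If, in place of convergence to $z_0$, we only know that $y_k\in u\in V$ and $z_0\in\R_+e_{i(u)}$, then the $y_k$ can be replaced by other states of $u$ for which the hypothesis holds.
\end{proposition}

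\begin{proof}
Express the displacements of the loops in bases of the groups $L_{C_a}$. In the second case, add the unknown $(n-r)/N$ for the initial state $(n,u)$. The instances in question are then the integer solutions of a system $H\zeta\ge b_k$ with a fixed integer matrix $H$. The polygon multiplied by $k$ violates this system by $o(k)$. Whenever $H\zeta\ge b$ has an integer solution, every real vector $\zeta$ is within $M(1+|(b-H\zeta)^+|)$ of one, where $M$ depends only on $H$ \cite[Theorems 10.5 and 17.2, with zero objective]{Schrijver86}. Hence there are instances within $o(k)$ of the scaled polygon. Apply Lemma \ref{le:loop} to each of their loops.
\end{proof}

For $u,v\in V$ on the same axis $i$, write $u\leadsto v$ if $\{Y_n^{\{i\}}\}$ can go from a state of $u$ to a state of $v$. Translating one such path, we find an integer $g$ with
\begin{equation}\label{eq:shift}
\pi((n,u),(n+g,v))\ge\delta\quad\mbox{for all large $n$}.
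\end{equation}
The equivalence classes of the preorder $\leadsto$ are called \emph{bands}. For $v\in V$ with background state $q$, let $\theta_v^*\in[0,\infty]$ be the supremum of the $\theta$ satisfying \eqref{eq:w} for $\{Y_n^{\{i(v)\}}\}$.

A \emph{link} is a triple $(u,\sigma,v)$, where $u$ is a node, $v\in V$, and $\sigma$ is a proper scheme with an instance from $u\cap\cR$ to $v$. It is \emph{crossing} if $i(u)\ne i(v)$. A noncrossing link with $u\in V$ has $u\leadsto v$, by Lemma \ref{le:loop}. Set
\[
f_{u\sigma v}(\alpha)=\xi^{i(u)}_\sigma(\alpha;e_{i(v)}).
\]
A vector $t\in[0,\infty)^V$ is \emph{feasible} if, with $t_u=\infty$ for inactive $u$,
\begin{equation}\label{eq:program}
t_v\le\theta^*_v\ \ (v\in V),\qquad t_v\le t_u\ \ (u\leadsto v),\qquad t_v\le f_{u\sigma v}(t_u)\ \ \mbox{(all links)}.
\end{equation}
The feasible set is convex and contains $0$. Define
\[
\tau_v=\sup\{t_v;\ t\mbox{ is feasible}\}\ \ (v\in V),\qquad\tau_u=\infty\ \ (u\notin V).
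\]

\section{Asymptotics in an arbitrary direction}\label{sec:main}

\subsection{Method and preparation}

We first show that $\tau_v$ is the decay rate on the node $v$. For the upper bound, we turn a feasible vector into a Lyapunov function. For the lower bound, we show that the true rates satisfy \eqref{eq:program} and can be approached by finite feasible vectors. A last-exit decomposition then gives the other directions. Assumption \ref{as:2} enters only through the following three lemmas.

\begin{lemma}\label{le:frozen}
The background state of an active node is not frozen.
\end{lemma}

\begin{proof}
Let the node lie on axis $1$, and suppose its background state $q$ is frozen. Every background state $q'$ accessible from $q$ leads back to $q$. Hence all paths from $q$ to $q'$ have the same horizontal displacement $\varphi(q')$. We claim that $\varphi$ is bounded below.

Take a path from $q$ to a state $q'$ of height $m>D+|S_0|$. Among its last visits to the heights $m-|S_0|,\dots,m$, two have the same phase. Between them the path is a closed walk $\omega$ of the phase graph, with displacement $(a,b)$, $b\ge1$, which does not go below its initial height. Deleting $\omega$ leaves a path from $q$ to a state $q''$ of height $m-b$, and $\varphi(q')=\varphi(q'')+a$. So the claim follows by induction on $m$ once we show $a\ge0$.

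If $a<0$, Assumption \ref{as:2} gives a closed walk $\omega'$ at the same phase whose displacement $(a',b')$ is not parallel to $(a,b)$. For large $t$, both $\omega^t(\omega')^b$ and $\omega^{t+b'}$ can be followed from the starting point of $\omega$. They end in the same background state with different horizontal displacements, a contradiction.

By the claim, for large $n$ the process $\{Y_n\}$ started at $(n,q)$ never reaches $x_1=0$. It therefore never reaches $(n',q)$ with $n'\ne n$. This is impossible for an active node.
\end{proof}

\begin{lemma}\label{le:strict}
Let $f$ be the function of a crossing link. If $\alpha,\beta<\infty$, $0<\beta\le f(\alpha)$ and $0<\gamma<1$, then $f(\gamma\alpha)>\gamma\beta$.
\end{lemma}

\begin{proof}
The case $\alpha=0$ is trivial. Let $\alpha>0$, let the link go from axis $1$ to axis $2$, and suppose $f(\gamma\alpha)\le\gamma\beta$. By Proposition \ref{pr:dual}, some polygon from $se_1$ to $e_2$ has cost $a$ with $\gamma\alpha s+a\le\gamma\beta$, while $\alpha s+a\ge\beta$. Hence $a=0$ and $s=\beta/\alpha>0$.

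By \eqref{eq:coercive}, the only nonzero side is $d=e_2-se_1$, and it belongs to a stochastic class $C$. By Assumption \ref{as:2}, $K_C$ spans $\R^2$. Lemma \ref{le:flat} gives
\[
f(\alpha)\le\alpha(s-\eps)+h_C(d+\eps e_1)<\beta
\]
for small $\eps>0$, a contradiction.
\end{proof}

For $v\in V$, set $\lambda_v=\limsup_{n}(-n^{-1}\log\nu(n,v))\in[0,\infty]$.

\begin{lemma}\label{le:link}
Let $(u,\sigma,v)$ be a link with a polygon from $\rho e_{i(u)}$ to $e_{i(v)}$ of cost $a$.

(i) If $\rho=0$, then $\lambda_v\le a$.

(ii) Let $\rho>0$ and $u\in V$. Then either $\rho=1$ and $u\leadsto v$, or for each $\eps\in(0,\rho)$ there is a nonempty open interval $I\subset(\rho-\eps,\rho+\eps)$ such that
\[
\pi((n,u),(n',v))\ge e^{-(a+\eps)n'}\quad\mbox{for all large $n,n'$ with $n/n'\in I$}.
\]
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_\sigma^{i(u)i(v)}$, and fix an instance from $y\in u\cap\cR$ to $v$.

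(i) By (N1), there are instances from $y$ to $(n',v)$ for all large $n'$. Apply Proposition \ref{pr:lower}.

(ii) Suppose first that $\Pi$ spans $\R^2$. Add to the given polygon a small multiple of one with a different ratio, and rescale. This gives polygons from $\rho'e_{i(u)}$ to $e_{i(v)}$ of cost less than $a+\eps/2$, for all $\rho'$ in an open interval with end point $\rho$. Choose $I$ near $\rho$ with its closure in that interval. By (F) and (N1), every large pair $(n,u),(n',v)$ with $n/n'\in I$ is joined by the fixed instance plus a lattice polygon. Proposition \ref{pr:lower}, applied along sequences on which $n/n'$ converges, gives the bound. This argument does not need $\sigma$ to be proper or $y$ to be in $\cR$.

Now suppose that $\Pi$ spans only a line. If the link is noncrossing, then $(1,1)\in\Pi$, so $\rho=1$ and $u\leadsto v$. It remains to treat a link from axis $1$ to axis $2$. We enlarge one component of $\sigma$ so as to return to the first case.

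In the given polygon, let $z_b$ be the first vertex on axis $2$, and $z_m$ the last earlier vertex on axis $1$. Replace the vertices before $z_m$ by $z_m$, and those after $z_b$ by $z_b$. The new polygon must have ratio $\rho$. Since $z_m\ne0$, also $z_b\ne0$. The vertices between them are strictly positive, and $d_b$ has negative first coordinate. If another side were not parallel to $d_b$, we could lengthen it slightly and rescale $d_b$ so as to end on axis $2$, and this would change the ratio. So $d_b$ is parallel to $z_b-z_m$, which has negative slope.

By Assumption \ref{as:2}, the class $\hat C$ containing $C_b$ has a two-dimensional cone. Let $\sigma'$ be $\sigma$ with $C_b$ replaced by $\hat C$. Since $h_{\hat C}\le h_{C_b}$, the given polygon has cost at most $a$ for $\sigma'$. In the new polygon, tilt $d_b$ slightly into the interior of $K_{\hat C}$ and rescale it to end on axis $2$. After rational approximation and scaling, we obtain a lattice polygon of $\sigma'$ from axis $1$ to axis $2$ whose ratio is not $\rho$ and whose $b$-th side is interior to $K_{\hat C}$. Thus $\Pi^{12}_{\sigma'}$ spans $\R^2$. Adding a large multiple of this polygon, divisible by $N$, to the fixed instance puts the $b$-th displacement in $\Delta_{\hat C}$. This gives an instance of $\sigma'$ from $u$ to $v$, and the first case applies to $\sigma'$.
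\end{proof}

\subsection{The coordinate directions}

\begin{proposition}\label{pr:axisupper}
For $v\in V$, $\limsup_nn^{-1}\log\nu(n,v)\le-\tau_v$.
\end{proposition}

\begin{proof}
Fix a feasible $t$ and $\gamma\in(0,1)$. We first make the inequalities between bands strict. Choose numbers $\gamma_v\in(\gamma,1)$, constant on bands, such that $\gamma_v<\gamma_u$ whenever $u\leadsto v$ and $u,v$ lie in different bands. By Lemma \ref{le:strict}, we may take them so close to $\gamma$ that $\gamma_vt_v<f_{u\sigma v}(\gamma t_u)$ for all crossing links with $u\in V$ and $t_v>0$. Put $t'_v=\gamma_vt_v$, and $t'_u=\infty$ for $u\notin V$. If $t_v>0$ and $u$ is not in the band of $v$, then
\begin{equation}\label{eq:strict}
t'_v<f_{u\sigma v}(t'_u)\ \mbox{ for every link},\qquad t'_v<t'_u\ \mbox{ if }u\leadsto v.
\end{equation}
For noncrossing links with $u\in V$, this uses $f(\gamma_ut_u)\ge\gamma_uf(t_u)$.

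Call a time an \emph{entrance} if the process is in $F$, or if it is in a band and its previous visit to $\partial$ was outside that band. The states at successive entrances form a Markov chain, with kernel $T$, say. Let $\mu(y)$ be the probability that the stationary process has an entrance at $y$ at time $0$. Then $\mu$ is a finite $T$-invariant measure. For $y'$ in a band $B$,
\begin{equation}\label{eq:palm}
\nu(y')=\sum_{y\in B}\mu(y)g(y,y'),
\end{equation}
where $g(y,y')$ is the expected number of visits to $y'$ from $y$ before the next entrance. Until that time, the process moves as an induced MA-process. Lemmas \ref{le:green} and \ref{le:frozen} give, for nodes $u,v$ in one band,
\begin{equation}\label{eq:g}
g((n,u),(n',v))\le Mn'\exp(-t'_v(n'-n)^+).
\end{equation}
Here Lemma \ref{le:green}(i) is used with $\theta=0$ and $\theta=t'_v$, after prefixing a fixed path from $v$ to $u$.

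Set $W(n,v)=e^{t'_vn}$ if $v\in V$ and $t_v>0$, and $W=0$ elsewhere. For $y\in\partial\cap\cR$, let $R(y)$ be the expectation from $y$ of $W$ at the next visit to $\partial$, on the event that this visit is an entrance. We claim that $R$ is finite on $F$ and that, for some $\gamma'<1$,
\begin{equation}\label{eq:R}
R(n,u)\le Me^{\gamma't'_un},\qquad u\in V.
\end{equation}
A path to the next visit is a single step or has all its levels $\ge D$. Single steps from large $n$ are covered by the second part of \eqref{eq:strict}. For a link contributing to $R$, the first part gives vectors as in \eqref{eq:xi} with $\theta^0_{i(u)}\le t'_u$ and $\gamma'\theta^l_{i(v)}>t'_v$, if $\gamma'$ is close to $1$. Proposition \ref{pr:upper}, summed over the final state, proves the claim.

On $F$ we have $TW=R$, and on a band $TW(y)=\sum_{y'}g(y,y')R(y')$. On a band with $t_u>0$, \eqref{eq:g} and \eqref{eq:R} give
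\[
TW(n,u)\le Mn^2e^{\gamma't'_un}\le W(n,u)/2+M.
\]
On a band with $t_u=0$, $R$ is bounded, so $TW$ is $\mu$-integrable there by \eqref{eq:palm}. Thus $TW\le W/2+\beta$ for some $\beta\ge0$ with $\mu(\beta)<\infty$. For $A>0$, invariance gives
\[
\mu(W\wedge A)=\mu(T^m(W\wedge A))\le\mu((2^{-m}W)\wedge A)+2\mu(\beta).
\]
Letting $m\to\infty$ and then $A\to\infty$, we get $\mu(W)<\infty$. By \eqref{eq:palm} and \eqref{eq:g}, $\nu(n,v)\le Mne^{-\gamma t_vn}$. Finally, let $\gamma\uparrow1$ and take the supremum over $t$.
\end{proof}

\begin{proposition}\label{pr:axislower}
For $v\in V$, $\lambda_v\le\tau_v$.
\end{proposition}

\begin{proof}
\textit{Step 1: $\lambda$ satisfies \eqref{eq:program}, possibly with infinite entries.} The second constraint follows from \eqref{eq:shift}. Lemma \ref{le:link} gives $\lambda_v\le\rho\lambda_u+a$ for each polygon of a link, so the third follows from Proposition \ref{pr:dual}.

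For the first, let $\theta>\theta_v^*$. Then $w^q_m(g)>e^{-\theta g}$ for some $m$ and $g$, and necessarily $g>0$. Fix $(n_0,v)\in\cR$ with $n_0$ large. Any later state $(n,v)$ is reached from it by fewer than $g$ copies of the path in (N2), followed by at most $n/g$ returns to $q$ of length $m$ and displacement $g$. So $\lambda_v\le\theta$.

\textit{Step 2: cycles that gain distance.} A \emph{move} of ratio $\rho>0$ from $u\in V$ to $v$ is either a relation $u\leadsto v$, with $\rho=1$, or a link with a polygon from $\rho e_{i(u)}$ to $e_{i(v)}$. We show that $\lambda_v<\infty$ if $v$ lies on a cycle of moves whose ratios have product less than $1$.

At least one move of such a cycle satisfies the second alternative of Lemma \ref{le:link}(ii). Compose the moves, using \eqref{eq:shift} for those satisfying the first alternative and rounding the other intermediate positions to their nodes. We obtain $0<\rho_1<\rho_2<1$ such that
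\[
\pi((n,v),(n',v))\ge e^{-Mn'}\quad\mbox{for all large $n,n'$ with $\rho_1<n/n'<\rho_2$}.
\]
Fix a nondegenerate closed interval $I\subset(\rho_1,\rho_2)$, and then $(n_0,v)\in\cR$ with $n_0$ large. For every large $n$, we can write $n_0/n=\rho^m$ with $\rho\in I$ and $m\in\N$. Round the numbers $n\rho^m,\dots,n\rho,n$ to the node $v$. Consecutive ratios remain in $(\rho_1,\rho_2)$, and the sum of the numbers is $O(n)$. Hence $\nu(n,v)\ge e^{-Mn}$.

\textit{Step 3: finite feasible vectors.} Let $V_\infty=\{v\in V;\lambda_v=\infty\}$, and take $v\in V_\infty$. By Step 1, $\theta^*_v=\infty$, and $u\leadsto v$ implies $u\in V_\infty$. A link into $v$ imposes no constraint unless $u\in V_\infty$ and it has a polygon from some $\rho e_{i(u)}$ to $e_{i(v)}$. In that case the possible ratios form a closed set, which does not contain $0$. If $\rho$ is the least of them, then $f_{u\sigma v}(\alpha)\ge\rho\alpha$.

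Let $r_v$ be the least product of ratios along a sequence of moves within $V_\infty$ that ends at $v$, the empty sequence included. By Step 2, $r_v>0$. Also $r_v\le\rho r_u$ for every move from $u$ to $v$ within $V_\infty$. For $\gamma\in(0,1)$ and $A>0$, set $t_v=Ar_v$ on $V_\infty$ and $t_v=\gamma\lambda_v$ on $V\setminus V_\infty$.

The constraints on $t_v$ for $v\in V_\infty$ hold by construction. Those for $v\notin V_\infty$ hold for large $A$ by Step 1, since $f(\gamma\alpha)\ge\gamma f(\alpha)$ and $f(\alpha)\uparrow f(\infty)$. So $t$ is feasible. Let $A\to\infty$ and $\gamma\uparrow1$.
\end{proof}

The two propositions give the decay rates along the axes.

\begin{theorem}\label{th:axis}
For every active node $v$, $\lim_{n}n^{-1}\log\nu(n,v)=-\tau_v$.
\end{theorem}

\subsection{A general direction}

For $c\in\R_+^2$ and $\cY\subset\Z^2\times S_0$, define
\[
\xi(c;\cY)=\min_{u,\sigma}\ \xi_\sigma^{i(u)}(\tau_u;c)\in[0,\infty].
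\]
The minimum is over the nodes $u$ and proper schemes $\sigma$ such that $\sigma$ has an instance from $u\cap\cR$ to $\cY$.

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:1} and \ref{as:2}, the following hold.
\begin{itemize}
\item[(i)] For every nonzero $c\in\Z_+^2$ there is $Q\in\N$ such that, for every state $(x,j)$,
\[
\lim_{k\to\infty,\ k\in Q\Z}\frac1k\log\nu(x+kc,j)=-\xi(c;\cY),\qquad\cY=(x+Q\Z_+c)\times\{j\}.
\]
\item[(ii)] There are $Q\in\N$ and a finite union $\mathcal E$ of rational rays with the following property. For every $c\in\R_+^2\setminus\mathcal E$, every set $\cY=(x+Q\Z^2)\times\{j\}$, and all states $(x_k,j)\in\cY$ with $x_k/k\to c$,
\[
\lim_{k\to\infty}\frac1k\log\nu(x_k,j)=-\xi(c;\cY).
\]
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), write $x_k=x+kc$.

\textit{Upper bound.} Decomposing at the last visit to $\partial$ gives, for $y'\notin\partial$,
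\[
\nu(y')\le\sum_{u,\sigma}\ \sum_{y\in u\cap\cR}\nu(y)G_\sigma(y,y').
\]
For each pair $(u,\sigma)$, choose vectors as in \eqref{eq:xi} with $i=i(u)$ and $\alpha=\tau_u$, and call the last one $\theta^{u,\sigma}$. Let $\gamma\in(0,1)$. The sum of $\nu(z,p)e^{\gamma\ip{\theta^0}{z}}$ over $(z,p)\in u$ is finite. This is clear if $u\notin V$ or $\theta^0_i\le0$, and otherwise it follows from Theorem \ref{th:axis}. Proposition \ref{pr:upper} now gives
\[
\nu(x_k,j)\le M(1+|x_k|)\sum_{u,\sigma}\exp(-\gamma\ip{\theta^{u,\sigma}}{x_k}),
\]
where the sum is over the pairs in the definition of $\xi(c;\cY)$. States in $\partial$ obey the same bound, through the empty scheme. Letting $k\to\infty$ and optimizing over $\gamma$ and the vectors gives the upper bound.

\textit{Lower bound.} For a pair $(u,\sigma)$, call a polygon \emph{admissible} if it starts at $se_{i(u)}$ for some $s\ge0$, with $s=0$ if $\tau_u=\infty$. Let $\Omega_{u\sigma}$ be the finitely generated monoid of end points of admissible lattice polygons with $s\in N\Z$. By Proposition \ref{pr:dual}, its cone is the set on which $\xi_\sigma^{i(u)}(\tau_u;\cdot)$ is finite.

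In case (i), choose $Q$ such that $Qc\in\Omega_{u\sigma}$ whenever $c$ is in this cone. In case (ii), let $\mathcal E$ consist of the axes and the boundaries in $\R^2$ of all these cones. Then choose $Q$ such that the group of $\Omega_{u\sigma}$ contains $Q\Z^2$ whenever $\Omega_{u\sigma}$ spans $\R^2$.

We may assume that $\xi=\xi(c;\cY)$ is finite. Take a minimizing pair $(u,\sigma)$ and an instance from $y_*\in u\cap\cR$ to $(x_*,j)\in\cY$. For large $k$ we have $x_k-x_*\in\Omega_{u\sigma}$, using (F) in case (ii). Adding a corresponding lattice polygon gives an instance from $u$ to $(x_k,j)$.

Suppose that some admissible polygon ending at $c$ has $s>0$. Then $\tau_u<\infty$. By Proposition \ref{pr:dual} and convexity, for each $\eps>0$ there is such a polygon with $s>0$ and $\tau_us+\mathrm{cost}<\xi+\eps$. Proposition \ref{pr:lower} provides initial states $(n_k,u)$ with $n_k/k\to s$. Together with Theorem \ref{th:axis}, it gives $\liminf_k k^{-1}\log\nu(x_k,j)\ge-\xi-\eps$.

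Otherwise, the lattice polygon that we added also has $s=0$. In case (i), this is because it ends at a positive multiple of $c$. In case (ii), it is because $c-\eps(x_k-x_*)$ is in the cone for small $\eps$. So the instances start at the fixed state $y_*$, which has $\nu(y_*)>0$. Propositions \ref{pr:dual} and \ref{pr:lower}, with $z_0=0$, complete the proof.
\end{proof}

\section{Special cases and examples}\label{sec:ex}

\subsection{Unions of irreducible processes}

Suppose that $\{Y_n\}$ is irreducible and positive recurrent. Suppose also that the background space of each induced MA-process splits into closed sets, over each of which the MA-process is irreducible. For $\{Y^{\{1,2\}}_n\}$, these sets are the classes $C$. They have $K_C=\R^2$ and $\Delta_C=\Z^2$, so Assumption \ref{as:2} holds. For $\{Y^{\{i\}}_n\}$, the background states with height $\ge D$ and phase in $C$ lie in one such set, $B_i(C)$. The value $\theta^*_v$ is the same for all nodes over one set $B$, and we denote it by $\theta^*_B$. One may picture the classes as quadrants glued along the rays $B$. Put
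\[
g_{C,i}(\alpha;c)=\max\{\ip{\theta}{c};\ \theta\in\Gamma_C,\ \theta_i\le\alpha\}.
\]
Let $\tau_B$ be the supremum of $t_B$ over the finite nonnegative solutions of
\begin{equation}\label{eq:simple}
t_B\le\theta_B^*,\qquad t_{B_{3-i}(C)}\le g_{C,i}(t_{B_i(C)};e_{3-i})\quad\mbox{for all $B$, $C$ and $i$}.
\end{equation}

\begin{corollary}\label{co:irr}
In this setting, for $c\in\N^2$, $x\in\Z_+^2$ and $j\in C$,
\[
\lim_{k\to\infty}\frac1k\log\nu(x+kc,j)=-\min_{i=1,2}g_{C,i}(\tau_{B_i(C)};c).
\]
In particular, \eqref{eq:known} holds whenever $\{Y_n\}$ is irreducible and positive recurrent and the three induced MA-processes are irreducible.
\end{corollary}

\begin{proof}
The bands correspond to the sets $B$. A nonempty scheme with an instance lies in one class $C$. Taking all $\theta^a$ equal in \eqref{eq:xi} gives $\xi^i_\sigma\ge g_{C,i}$. Equality holds for a single loop $(C,p)$, which joins any two states with phase $p$ and levels $\ge D$. So the crossing links between active nodes give the second constraint in \eqref{eq:simple}. That constraint implies $t_{B_i(C)}\le h_C(e_i)$, which in turn implies the constraints of all other links. Theorem \ref{th:main}(i) gives the stated limit on every residue class of $k$.

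In the irreducible case there are two variables, and $\Gamma$ is compact. System \eqref{eq:simple} has a greatest solution $\tau=(\tau_1,\tau_2)$, at which one of the two constraints on each variable is an equality. Let $\Theta_i=\{\theta\in\Gamma;\theta_i\le\tau_i\}$. If $\tau_i<\theta_i^*$, it follows that $\Theta_{3-i}\subset\Theta_i$. So if this happens for just one $i$, replacing $\tau_i$ by $\theta_i^*$ does not change the minimum.

If it happens for both, then $\Theta_1=\Theta_2$, and it suffices to show that both equal $\Gamma$. This is clear if $\Gamma=\{0\}$. Otherwise, by Lemma \ref{le:flat}(i) and analyticity of the Perron root, $\Gamma$ is a convex body with smooth boundary. It lies in the union of $\tau-\R_+^2$ and $\tau+\R_+^2$, hence in one of them. The second would make $0$ a corner of $\Gamma$. So it lies in the first, and $\Theta_1=\Theta_2=\Gamma$.
\end{proof}

\subsection{A polling model}

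In this example, neither axis alone determines the rate, and the geometric decay in Theorem 3.2 of Ref.\ \cite{Ozawa22} fails. The branching structure of polling models is described by Resing \cite{Resing93}, and parameter-dependent power terms for them were obtained by Duffield \cite{Duffield97}.

Let $S_0=\{1,2\}$, $\lambda+\mu=1$ and $0<\beta<\rho=\lambda/\mu<1$. In phase $i$ with $x_i>0$, the level moves by $-e_i$ with probability $\mu$ and by $e_{3-i}$ with probability $\lambda$. In phase $i$ with $x_i=0$, it moves by $e_{3-i}$ with probability $\beta$, and otherwise the phase changes. Assumption \ref{as:2} holds. A crossing through a whole class has $f(\alpha)=\log((1-\mu e^{-\alpha})/\lambda)$, and the largest finite solution of $t\le f(t)$ is $-\log\rho$. Define $\zeta>0$ by $\rho^{\zeta}=(1-\beta/\rho)/(1-\beta)$. We show that, for $c\in\N^2$,
\begin{equation}\label{eq:poll}
\nu(kc,1)\asymp k^{\zeta-1}\rho^{k|c|}.
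\end{equation}
As $\beta$ varies, $\zeta$ takes every positive value.

The queue lengths $Z$ found at successive phase changes form a subcritical branching process with immigration, so the model is positive recurrent. The offspring and immigration generating functions are $\mu/(1-\lambda z)$ and $(1-\beta)/(1-\beta z)$. In the variable $w=(z-1)/(\rho^{-1}-z)$, the first acts as multiplication by $\rho$, and the second equals $(1+w)/(1+\rho^\zeta w)$. Put $p_n=\rho^{-n}\mathbb P(Z=n)$ in steady state, $z=s/\rho$ and $b(t)=(1-\rho^t)/(1-\rho^{t+1})$. Then
\[
\sum_np_ns^n=\prod_{m\ge0}\frac{1+\rho^mw}{1+\rho^{m+\zeta}w}=p_0\prod_{m\ge0}\frac{1-b(m)s}{1-b(m+\zeta)s}\asymp(1-s)^{-\zeta}\quad(s\uparrow1).
\]
Taking $s=1-1/n$, and then $s=1-A/n$ with $A$ large, gives $\sum_{l<n}p_l\asymp n^\zeta$. Logarithmic differentiation gives $np_n=\sum_{l<n}p_lr_{n-l}$, where $r_n=\sum_m(b(m+\zeta)^n-b(m)^n)$. Telescoping shows $r_n\le\lceil\zeta\rceil$, and a term with $\rho^m\asymp1/n$ shows $r_n\ge\delta$. So $p_n\asymp n^{\zeta-1}$. Finally, for $x_1\ge1$, $\nu(x,1)$ is proportional to
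\[
\sum_{l\ge0}\mathbb P(Z=x_1+l)\binom{l+x_2}{l}\mu^l\lambda^{x_2}=\mu^{-1}\rho^{|x|}\,\mathbb E\,p_{x_1+L},
\]
where $L$ is negative binomial with mean $\rho(x_2+1)$. This gives \eqref{eq:poll}.

\subsection{Conservative classes}

\begin{theorem}\label{th:counter}
There are irreducible, aperiodic and positive recurrent 2d-QBD processes of the following kinds.
\begin{itemize}
\item[(i)] The process has one conservative class, and the formulas of Theorems \ref{th:axis} and \ref{th:main} fail.
\item[(ii)] The process has two conservative classes, and $k^{-1}\log\nu(kc,1)$ has no limit for any nonzero $c\in\Z_+^2$. In particular, it has no limit along the multiples of any $Q$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take one phase. The level moves by $(1,-1)$ with probability $1/4$ and by $(-1,1)$ with probability $1/8$. When $x_1=0$, it also moves by $e_2$ with probability $1/16$ and by $-e_2$ with probability $1/4$. Moves leaving $\Z_+^2$ are suppressed, and with the remaining probability the level stays. Detailed balance shows that $\nu(x)$ is proportional to $2^{-x_1}4^{-x_2}$.

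The function $4^{x_1+x_2}$ is harmonic for all three induced MA-processes. Hence $\theta_v^*\ge\log4$ for all $v$, and $(\log4,\log4)\in\Gamma_C$ for all $C$. So the constant vector $\log4$ is feasible. The formulas therefore give a rate of at least $|c|\log4$, which is wrong when $c_1>0$.

(ii) Take five phases. On the first three, define an injective map $\Psi$ by
\begin{align*}
\Psi(x,1)&=(x+(-1,1),1)\ \mbox{ if }x_1>0,&\Psi(x,1)&=(x,2)\ \mbox{ if }x_1=0,\\
\Psi(x,2)&=(x+(1,-1),3)\ \mbox{ if }x_2>0,&\Psi(x,2)&=(x,1)\ \mbox{ if }x_2=0,\\
\Psi(x,3)&=(x+e_1,2).
\end{align*}
One round of $\Psi$ leads from $(ne_1,1)$ to $(2ne_1,1)$. In these phases the process follows $\Psi$ with probability $1/2$, and otherwise changes to phase $5$. In phase $4$ it moves by $e_1$ or by $e_2$ with probability $1/64$ each, and otherwise changes to one of the other four phases, chosen uniformly. In phase $5$ every positive coordinate decreases by one. At $(0,5)$ the process stays or changes to phase $4$, with probability $1/2$ each.

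This process is irreducible and aperiodic. The time spent outside phase $5$ in a cycle has an exponential tail, and the return to the origin takes no longer than that time. So it is positive recurrent. Its conservative classes are $\{1\}$ and $\{2,3\}$.

For $x\ne0$, $\nu(x,1)$ is proportional to $\sum a(x')2^{-m}$, summed over the $(x',j')$ and $m$ with $\Psi^m(x',j')=(x,1)$. Here $a(x')\in(0,32^{-|x'|}]$ is the probability that a stay in phase $4$ visits $x'$. Let $U(x)=3x_1+4x_2$. A move in phase $1$ raises $U$ by $1$, and a pair of moves through phase $3$ raises it by $2$. Each round also has two steps that do not change the level.

Let $x=kc$. If $k=2^r$, the orbit of $(|c|e_1,1)$ reaches $(x,1)$ in at most $U(x)+2r$ steps. Thus
\[
\nu(kc,1)\ge\delta k^{-2}2^{-kU(c)}\qquad(k=2^r).
\]
For any $k$ we have $m\ge U(x)-4|x'|-2$, so each term of the sum is at most $4\cdot2^{-U(x)-|x'|}$. The backward orbit halves $|x|$ in each round and ends during the first round in which this value is odd. If $k$ is odd, it follows that $|x'|\ge(k-1)/2$ in every term. Thus
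\[
\nu(kc,1)\le Mk\,2^{-kU(c)-k/2}\qquad(k\mbox{ odd}).
\]
The two bounds exclude a limit.
\end{proof}

\section{Concluding remark}\label{sec:end}

Formula \eqref{eq:known} reflects optimal paths that follow at most one axis and then one straight segment. Proposition \ref{pr:dual} and program \eqref{eq:program} show what replaces them in general. A path may bend in the interior when the phase changes class. It may also cross between the axes infinitely often, at scales that shrink geometrically toward the origin, as in the polling model.

Our general results concern decay rates only. They do not give the power terms, which are known in the irreducible case \cite{Ozawa23}, and \eqref{eq:poll} shows that no finite list of exponents can cover the present class. We also leave open whether decay rates exist when conservative classes are present but all have the same slope. By Theorem \ref{th:counter}(i), that case would need a different formula.

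\appendix

\section{Proofs of Lemmas \ref{le:loop} and \ref{le:cut}}\label{app:A}

Both proofs use the following construction. Let $\ell$ be an integer vector such that $\ip{\ell}{\cdot}$ is nonnegative and not identically zero on $K_C$. Let $\phi(j)$ be the least value of $\ip{\ell}{\cdot}$ on displacements of walks in $C$ from a fixed phase to $j$. The \emph{slack} of an edge from $j$ to $j'$ with displacement $d$ is $\ip{\ell}{d}+\phi(j)-\phi(j')\in\Z_+$. Along a closed walk with displacement $d$, the slacks sum to $\ip{\ell}{d}$. The edges of zero slack form a proper subgraph $C^\ell$, whose components have their cones in $K_C\cap\ell^\perp$.

\begin{proof}[Proof of Lemma \ref{le:loop}]
\textit{Step 1: nearly straight walks.} We find $b_C$ and $\kappa$ with the following property. Each $r\in\Delta_C$ is the displacement of a closed walk at $p$ that has length at most $\kappa(1+|r|)$, stays within $\kappa$ of the segment $[0,r]$, and visits every phase of $C$ within $\kappa$ of $r/2$.

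Let $\omega$ be a closed walk using every edge of $C$. Its displacement $w$ is a strictly positive combination of those of all simple cycles, so $w\in\ri K_C$. If $K_C$ is a linear space, we arrange $w=0$ by inserting simple cycles into a power of $\omega$.

The cone $K_C$ is covered by finitely many cones $\R_+g+\R_+g'$, where $g,g'$ are displacements of closed walks through a common phase, and they are linearly independent or $g'=0$. If $K_C$ is a linear space, use simple cycles joined to $\omega$. If it is a ray, use $g=w$. Otherwise use $g=w$ and simple cycles on the boundary rays.

Set $b_C=m_0w$. Each $r\in\Delta_C$ can be written as $m_0w+r_0+ng+n'g'$, where $n,n'\in\Z_+$ are $O(1+|r|)$ and $r_0$ lies in a finite subset of $L_C$ that does not depend on $m_0$. Write $r_0$ as an integer combination of simple cycles. If $m_0$ is large, adding $m_0-3$ copies of $\omega$ makes all edge multiplicities positive. So $(m_0-3)w+r_0$ is the displacement of an Euler circuit.

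Starting at $p$, follow three copies of $\omega$ and then this circuit. Insert half of the $n+n'$ closed walks into the first copy and half into the third, interleaving the two kinds in proportion. This is the required walk. With $D_0>\kappa$ for all components, the first assertion of the lemma follows.

\textit{Step 2: efficient blocks.} Let $d\in K_C$ be rational and nonzero, and let $\eps>0$. We find $t\in\N$ and a family of closed walks in $C$ with a common base phase, a common length and displacement $td$, whose total weight is at least $e^{-t(h_C(d)+\eps)}$. If $d_i=0$, these walks will never take coordinate $i$ below its initial value.

The set $\Sigma=\{(g,a);\ a\ge-\log w^p_m(g)\mbox{ for some }m\ge0\}$ is a semigroup. By \eqref{eq:w}, the closed convex cone it generates is the epigraph of $h_C$. If $d\in\ri K_C$, then $(d,h_C(d)+\eps/2)$ is in the relative interior of this epigraph, so it is a nonnegative combination of points of $\Sigma$. Perturb the coefficients to rational ones that still represent $d$, and clear denominators. This gives the family.

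If $d\notin\ri K_C$, then $K_C$ is two-dimensional, and we take $\ell$ as above with $\ip{\ell}{d}=0$. Let $C'$ range over the maximal components of $C^\ell$. Conjugating by the diagonal matrix with entries $e^{-\eta\phi(j)}$ shows that
\[
\spr(A_C(\theta-\eta\ell))\to\max_{C'}\spr(A_{C'}(\theta))\quad\mbox{as }\eta\to\infty.
\]
Each $\spr(A_{C'}(\theta))$ is a convex function of $\ip{\theta}{d}$ alone, and it is less than $1$ at $0$. So it is less than $1$ whenever $0\le\ip{\theta}{d}<\min_{C'}h_{C'}(d)$. For such $\theta$, we get $\theta-\eta\ell\in\Gamma_C$ for large $\eta$. Hence $h_{C'}(d)\le h_C(d)$ for some $C'$. Then $d\in\ri K_{C'}$, and the previous case applies to $C'$.

If $d_i=0$, concatenate $n$ walks of the family in all possible ways. Rotate each result so that it starts at a minimum of coordinate $i$, and keep the base phase with the largest total weight. This loses only a factor $O(n)$, which is absorbed in $\eps$ for large $n$.

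\textit{Step 3: the estimate.} Let $d=z'-z\in K_C$. If $d=0$, the walk of Step 1 has length $o(k)$, which suffices. Otherwise choose a rational vector $d'$ close to $d$ as follows. If $d$ has rational direction, take $d'=(1-\eta)d$ with $\eta>0$ small. If not, $d$ is interior to $K_C$, and we take $d'$ so near $(1-\eta)d$ that $d'$ and $d-d'$ are interior to $K_C$ and have the signs of $d$. In both cases $h_C(d')\to h_C(d)$ as $d'\to d$.

Take the blocks of Step 2 for $d'$, and put $r_k=x'_k-x_k-\lfloor k/t\rfloor td'$. For each inequality $\ip{\ell}{\cdot}\ge0$ defining $K_C$ in its span, either $\ip{\ell}{d-d'}>0$ or $\ip{\ell}{d'}=0$. So $r_k\in\Delta_C$ for large $k$. Follow the walk of Step 1 for $r_k$, and insert $\lfloor k/t\rfloor$ blocks near its middle.

Outside the blocks, each coordinate stays within $\kappa$ of the interval between its values at $x_k$ and $x'_k$. During the blocks, coordinate $i$ is of order $k$ if $d_i\ne0$, and it does not fall below its starting value if $d_i=0$. So all these paths stay in $\N^2$. They have a common length, and their total probability is at least $\exp(-M(1+|r_k|)-k(h_C(d')+\eps))$. Let $k\to\infty$, $\eps\to0$ and $d'\to d$.
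\end{proof}

\begin{proof}[Proof of Lemma \ref{le:cut}]
Cut the walk at its last visit to the initial phase, cut off the next edge, and repeat. This gives at most $|S_0|$ closed walks and $|S_0|$ edges. To each nonempty closed walk, assign the component $C$ formed by its edges.

Suppose its displacement $d$ is not in $\Delta_C$. Then $\ip{\ell}{d}<\ip{\ell}{b_C}$ for one of the finitely many $\ell$ defining $K_C$ in its span. So it has a bounded number of steps of positive slack. Cut these out, and apply the whole procedure to the remaining walks, which lie in $C^\ell$. The dimension of the cones drops each time, so the number of pieces is bounded.

A stochastic component can only be assigned in the first round, since later rounds use proper subgraphs of components. After such a closed walk, the original walk stays in that class and avoids the base phase. Hence no later component is stochastic.
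\end{proof}

\section{Proof of Proposition \ref{pr:dual}}\label{app:B}

For $\eta_0,\dots,\eta_l,c\in\R^2$, let $\Phi(\eta,c)$ be the infimum of $\alpha s+\sum_ah_{C_a}(d_a)$ subject to
\[
s\ge0,\quad z_0=se_i+\eta_0,\quad z_a=z_{a-1}+d_a+\eta_a,\quad z_0,\dots,z_l\ge0,\quad z_l=c.
\]
The function $\Phi$ is nonnegative and sublinear. We show that it is lower semicontinuous. Take convergent data and feasible points $(s^k,d^k_a)$ with bounded values. By \eqref{eq:coercive}, we may assume that the nonstochastic sides converge. If $s^k$ is bounded, so is the one remaining side, and we can pass to the limit. This also proves attainment when $0<\alpha<\infty$.

If $s^k\to\infty$, then $\alpha=0$, and there is a stochastic side $d^k$, in a component $C$, such that $d^k+s^ke_i$ converges to some $d_*$. It follows that $h_C(-e_i)=0$ and that $d_*$ is in the span of $K_C$. Keep the limits of the other sides, start at $se_i+\eta_0$, and use the side $d_*-se_i$. For large $s$, this is feasible for the limiting data. By Lemma \ref{le:flat}(ii), $h_C(d_*-se_i)\to0$ as $s\to\infty$. So lower semicontinuity holds in this case too.

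Consequently $\Phi$ is the supremum of its linear minorants. The form $\ip{\beta}{c}-\sum_{a=0}^l\ip{\theta^a}{\eta_a}$ is a minorant if and only if
\[
\theta^0_is+\sum_{a=1}^l\ip{\theta^a}{d_a}+\sum_{a=0}^{l-1}\ip{\theta^{a+1}-\theta^a}{z_a}+\ip{\beta-\theta^l}{z_l}\le\alpha s+\sum_{a=1}^lh_{C_a}(d_a)
\]
for all $s\ge0$, $z_a\ge0$ and $d_a$. This means $\theta^0_i\le\alpha$, $\theta^a\in\Gamma_{C_a}$ and $\theta^0\ge\dots\ge\theta^l\ge\beta$. Setting $\eta=0$ gives $\Phi(0,c)=\xi^i_\sigma(\alpha;c)$ for $c\ge0$. \qed

\begin{thebibliography}{99}

\bibitem{Beare24}
Beare, B.K.\ and Toda, A.A., Reducible Markov modulation, pole order, and tail behavior in random growth models, arXiv:2405.13556 (2024).

\bibitem{Blondin15}
Blondin, M., Finkel, A., G\"oller, S., Haase, C.\ and McKenzie, P., Reachability in two-dimensional vector addition systems with states is PSPACE-complete, \textit{Proceedings of LICS} (2015); arXiv:1412.4259.

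\bibitem{Borovkov01}
Borovkov, A.A.\ and Mogul'ski\u\i, A.A., Large deviations for Markov chains in the positive quadrant, \textit{Russian Mathematical Surveys} \textbf{56} (2001), 803--916.

\bibitem{Bruns09}
Bruns, W.\ and Gubeladze, J., \textit{Polytopes, Rings, and K-Theory}, Springer (2009).

\bibitem{Duffield97}
Duffield, N.G., Exponents for the tails of distributions in some polling models, \textit{Queueing Systems} \textbf{26} (1997), 105--119.

\bibitem{Gamarnik07}
Gamarnik, D., On the undecidability of computing stationary distributions and large deviation rates for constrained random walks, \textit{Mathematics of Operations Research} \textbf{32} (2007), 257--265.

\bibitem{Ignatiouk23}
Ignatiouk-Robert, I., A classification of asymptotic behaviors of Green functions of random walks in the quadrant, arXiv:2311.06652 (2023).

\bibitem{Leroux04}
Leroux, J.\ and Sutre, G., On flatness for 2-dimensional vector addition systems with states, \textit{Proceedings of CONCUR}, Lecture Notes in Computer Science \textbf{3170} (2004), 402--416.

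\bibitem{MacPhee03}
MacPhee, I.M.\ and Menshikov, M.V., Critical random walks on two-dimensional complexes with applications to polling systems, \textit{The Annals of Applied Probability} \textbf{13} (2003), 1399--1422.

\bibitem{Miyazawa09}
Miyazawa, M., Tail decay rates in double QBD processes and related reflected random walks, \textit{Mathematics of Operations Research} \textbf{34} (2009), 547--575.

\bibitem{Miyazawa15}
Miyazawa, M., A superharmonic vector for a nonnegative matrix with QBD block structure and its application to a Markov modulated two dimensional reflecting process, \textit{Queueing Systems} \textbf{81} (2015), 1--48.

\bibitem{Ozawa13}
Ozawa, T., Asymptotics for the stationary distribution in a discrete-time two-dimensional quasi-birth-and-death process, \textit{Queueing Systems} \textbf{74} (2013), 109--149.

\bibitem{Ozawa22}
Ozawa, T., Tail asymptotics in any direction of the stationary distribution in a two-dimensional discrete-time QBD process, \textit{Queueing Systems} \textbf{102} (2022), 227--267; arXiv:2202.10651.

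\bibitem{Ozawa23}
Ozawa, T., Exact asymptotics of the stationary tail probabilities in an arbitrary direction in a two-dimensional discrete-time QBD process, arXiv:2301.02434 (2023).

\bibitem{Ozawa18}
Ozawa, T.\ and Kobayashi, M., Exact asymptotic formulae of the stationary distribution of a discrete-time two-dimensional QBD process, \textit{Queueing Systems} \textbf{90} (2018), 351--403.

\bibitem{Resing93}
Resing, J.A.C., Polling systems and multitype branching processes, \textit{Queueing Systems} \textbf{13} (1993), 409--426.

\bibitem{Rockafellar70}
Rockafellar, R.T., \textit{Convex Analysis}, Princeton University Press, Princeton (1970).

\bibitem{Schrijver86}
Schrijver, A., \textit{Theory of Linear and Integer Programming}, Wiley, Chichester (1986).

\end{thebibliography}
\end{document}
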